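\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,hcentering]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{ex}[theo]{Example}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\Fpb}{\overline{\mathbf{F}}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfd}{\mathfrak{d}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Aut}{Aut}
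\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Abelian varieties with prescribed reduction and finite monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The finite monodromy group of an abelian variety acts on its semi-stable reduction. Philip has determined which abstract groups arise over number fields. We determine which actions arise: every faithful action of a ramification group on a semi-abelian variety over $\Fpb$ does, up to isomorphism and not only up to isogeny. A polarization, of any degree, can be prescribed as well if and only if an explicit obstruction vanishes. The construction works for every $p$, over any extension of $p$-adic fields whose different satisfies a bound independent of the variety.
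\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\addtocounter{subsection}{1}

\subsubsection{} Let $A$ be an abelian variety over a number field $E$ and let $v$ be a place of $E$ above $p$. By \cite[IX]{SGA7}, the field $E_v^{\mathrm{nr}}$ has a smallest extension over which $A$ has semi-stable reduction. Its Galois group $\Phi_{A,v}$ is the finite monodromy group of $A$ at $v$. It is a \emph{ramification group at $p$}, that is, an extension of a cyclic group of order prime to $p$ by a $p$-group. It acts faithfully on the semi-stable reduction $A_v$, a semi-abelian variety over $\Fpb$ (see \cite{ST68,SZ98}).

Philip proves in \cite[Th\'eor\`eme 1.1]{Ph24} that these two properties characterize the abstract groups $\Phi_{A,v}$ in each dimension. From a ramification group $G$ acting faithfully on a semi-abelian variety $A_0$, he constructs an $A$ with $\Phi_{A,v}=G$. Its reduction is related to $A_0$ by an isogeny which the construction does not control. Our main result removes this isogeny, and so characterizes the pairs $(A_v,\Phi_{A,v})$.

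\begin{theo}\label{theo:main}
Let $A_0$ be a semi-abelian variety over $\Fpb$ and let $G\subset\Aut A_0$ be a finite group. There are an abelian variety $A$ over a number field and a place $v\mid p$ with
\[
(A_v,\Phi_{A,v})\simeq(A_0,G)
\]
if and only if $G$ is a ramification group at $p$.
\end{theo}

\subsubsection{} For polarized varieties a second condition appears.

\begin{defin}
As in \cite{Ph24}, a \emph{polarization} of a semi-abelian variety $A_0$ with abelian quotient $B_0$ is a morphism $\lambda_0\colon A_0\to A_0^t$, where $A_0^t$ is an extension of $B_0^\vee$ by a torus, which induces an isogeny $\lambda_{T_0}$ of tori and a polarization $\lambda_{B_0}$ of $B_0$. Its degree is $(\deg\lambda_{T_0})^2\deg\lambda_{B_0}$. An \emph{action} of $G$ on $(A_0,\lambda_0)$ consists of actions on $A_0$ and $A_0^t$ which commute with $\lambda_0$ and induce contragredient actions on $B_0$ and $B_0^\vee$.
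\end{defin}

If $\lambda$ is a polarization of $A$, then $\Phi_{A,v}$ acts in this sense on the reduction $\lambda_v\colon A_v\to(A^\vee)_v$. Let $\phi\colon Y\to X$ be the map induced by $\lambda_{T_0}$ on character groups. The polarized $1$-motives $[Y\to A_0]$ which extend $(A_0,\lambda_0)$ form a variety $\Xi_0$, described in \ref{subsub:obs}. It is a principal homogeneous space under a diagonalizable group, and it need not be connected.

\begin{theo}\label{theo:pol}
Let a finite group $G$ act faithfully on a polarized semi-abelian variety $(A_0,\lambda_0)$ over $\Fpb$. There are a polarized abelian variety $(A,\lambda)$ over a number field and a place $v\mid p$ with $(A_v,\lambda_v,\Phi_{A,v})\simeq(A_0,\lambda_0,G)$ if and only if $G$ is a ramification group at $p$ and stabilizes a connected component of $\Xi_0$.
\end{theo}

The last condition is automatic if $G$ is a $p$-group or if $X/\phi Y$ is cyclic, in particular if $A_0$ is an abelian variety or if $\lambda_0$ is principal. It can fail in dimension $3$ (Example~\ref{ex:obs}). In \cite{Ph24} the degree of the polarization is multiplied by an unspecified power of $p$. This factor now disappears.

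\begin{cor}\label{cor:deg}
A finite group $G$ is the finite monodromy group, at a place above $p$, of an abelian variety of dimension $g$ over a number field with a polarization of degree $d$, if and only if it is a ramification group at $p$ and acts faithfully on a polarized semi-abelian variety of dimension $g$ and degree $d$ over $\Fpb$.
\end{cor}

\subsubsection{} These results come from an effective local statement. By a \emph{$p$-adic field} we mean a complete discretely valued field of characteristic $0$ whose residue field is algebraic over $\Fp$. Let $L/K$ be a finite Galois extension of $p$-adic fields, with group $G$ and different $\mfd$, and let $k$ be the residue field of $L$. Actions of $G$ on objects over $\OO_L$ or $k$ are always semi-linear with respect to the action on the base. If $A$ is an abelian variety over $K$ and $A_L$ is semi-stable, then $G$ acts on the identity component of the special fibre of the N\'eron model of $A_L$. We say that $A$ \emph{realizes} this action, and likewise with polarizations. The valuation $v_K$ is normalized by $v_K(K^\times)=\Z$.

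\begin{theo}\label{theo:local}
Suppose that
\begin{equation}\tag{H}\label{H}
v_K(p)>8\,v_K(\mfd)+2 .
\end{equation}
\begin{enumerate}
\item Every action of $G$ on a semi-abelian variety over $k$ is realized by an abelian variety over $K$.
\item An action of $G$ on a polarized semi-abelian variety $(A_0,\lambda_0)$ over $k$ with split tori is realized by a polarized abelian variety over $K$ if and only if the class $o(L^\times/(1+\mfm_L))$ of Definition~\ref{def:obs} vanishes. This is always the case when $A_0$ is an abelian variety.
\end{enumerate}
\end{theo}

The residue field may be finite and the extension need not be totally ramified. The bound involves neither the dimension nor the degree of the polarization. For a ramification group $G$, every sufficiently ramified $K$ with residue field $\Fpb$ has a $G$-extension satisfying \eqref{H} (Lemma~\ref{lem:ext}). This one extension then serves for all actions of $G$ in all dimensions.

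The construction up to isogeny in \cite{Ph24} needs no bound on the different. For the exact statement (2) some hypothesis on $K$ is unavoidable, already for $G=1$ (Example~\ref{ex:W}). We do not claim that \eqref{H} is optimal, and we do not know whether $v_K(p)\geq2$ suffices.

\subsubsection{} For $G=1$ and $A_0$ abelian, Theorem~\ref{theo:pol} amounts to the lifting theorem of Mumford and Norman--Oort \cite{NO80}; Norman \cite{No81} bounds the ramification needed when $p$ is odd. In equal characteristic an action on an abelian variety is realized by twisting the constant family; Silverberg and Zarhin treat surfaces in this setting in \cite{SZ05}. Twisting is not available in mixed characteristic, as the action of $G$ rarely lifts. Volkov \cite{Vo05} treats tame potentially good reduction over $\Q_p$ up to isogeny. The work on the group-theoretic question of Silverberg and Zarhin which followed \cite{Ph24} is surveyed in \cite{Ph26}. For curves, explicit families with maximal wild monodromy are given in \cite{LM06,CM13}.

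\subsubsection{} The main difficulty is that $B_0$ may have no invariant polarization of degree prime to $p$, so that its polarized deformation space can be very singular. In Section~\ref{sec:lag} we lift the Hodge filtration to a $G$-stable Lagrangian over $\OO_L$, with an estimate. Without the group, this step goes back to \cite{No81}. In Section~\ref{sec:real} we turn the filtration into a display by trivializing a modified lattice, an idea used for parahoric groups by Kisin and Pappas \cite[\S3]{KP18}. Here the stabilizer of the lattice is not parahoric and the trivialization has to be equivariant. We find an almost equivariant one over Fontaine's ring $A_{\mathrm{inf}}$ and correct it by averaging in a ring of Witt vectors. The toric part is then added by the theory of Faltings and Chai, as in \cite[\S3.3]{Ph24}. Section~\ref{sec:global} passes to number fields and gives the two examples.

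\section{Symplectic lattices and invariant Lagrangian filtrations}\label{sec:lag}

We keep the notation $L/K$, $G$, $k$, $\mfd$, and put $W=W(k)$, with Frobenius $\varphi$. Set
\[
e_K=v_K(p),\qquad \delta=v_K(\mfd)/e_K,\qquad \rho=\tfrac12-2\delta-\tfrac1{e_K}.
\]
Then \eqref{H} says that $\rho>2\delta$. Since $\Tr(\mfd^{-1})=\OO_K$, we can fix $\alpha\in L$ with $\Tr\alpha=1$ and $1\le|\alpha|\le|p|^{-\delta}$.

\subsection{Fixed points by averaging}

The next lemma combines Newton's method with averaging against an element of trace one, in the manner of Tate and Sen (see \cite[\S3]{Ta67}).

\begin{lem}\label{lem:fix}
Let $R$ be a commutative ring, complete for a submultiplicative ultrametric norm with $\|1\|=1$, on which $G$ acts by isometric automorphisms. Let $\beta\in R$ satisfy $\sum_\sigma\sigma(\beta)=1$. Suppose that $G$ acts on $\{x\in R^m:\|x\|<1\}$ by $\sigma*x=f_\sigma(\sigma x)$, where the $f_\sigma$ are tuples of power series with coefficients of norm at most $1$. If $\|\sigma*0\|\le r<\|\beta\|^{-2}$ for all $\sigma$, there is a fixed point of norm at most $\|\beta\|r$.
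\end{lem}

\begin{proof}
Put $b=\|\beta\|\geq1$. Let $x$ be a point such that the $h_\sigma=\sigma*x-x$ have norm at most $s<b^{-2}$, and put
\[
x'=\sum_\sigma\sigma(\beta)\,(\sigma*x)=x+\sum_\sigma\sigma(\beta)h_\sigma .
\]
Then $\|x'-x\|\le bs$. Write $O(t)$ for a term of norm at most $t$. For $\omega\in G$, Taylor expansion gives $\omega*(x+h)=\omega*x+\ell(h)+O(\|h\|^2)$, where $\ell$ is $\omega$-semi-linear. In particular $\ell(h_\sigma)=\omega\sigma*x-\omega*x+O(s^2)$. Therefore
\[
\omega*x'=\omega*x+\sum_\sigma\omega\sigma(\beta)\,(\omega\sigma*x-\omega*x)+O(b^2s^2)=x'+O(b^2s^2).
\]
Passing from $x$ to $x'$ thus replaces $b^2s$ by its square. The iteration started at $0$ converges to the required point.
\end{proof}

\subsection{Lagrangians with prescribed reduction}

Let $\OO$ be a complete discrete valuation ring with uniformizer $\pi$. A \emph{symplectic lattice} is a free $\OO$-module $N$ of rank $2n$ with a non-degenerate alternating form $\psi$ on $N[1/\pi]$. We do not assume that $N$ is self-dual. A subspace of $N[1/\pi]$, possibly defined over a finite extension, has a \emph{reduction}: intersect it with the lattice and reduce modulo the maximal ideal.

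\begin{lem}\label{lem:planes}
Let $\overline H\subset N/\pi N$ be a subspace. Then $N$ is an orthogonal sum of planes $\langle e,f\rangle$, with each $\psi(e,f)$ a power of $\pi$, such that $\overline H$ is spanned by the reductions of some of these basis vectors.
\end{lem}

\begin{proof}
Scale $\psi$ so that it is integral with non-zero reduction $\overline\psi$. We choose $e,f$ with $\psi(e,f)=1$ as follows. If $\overline\psi(\overline H,\overline H)\neq0$, take both with reduction in $\overline H$. If $\overline H$ is isotropic but not in the radical of $\overline\psi$, take $\bar e\in\overline H$. Otherwise take any pair. In each case $\overline H$ is the sum of its intersections with the reductions of $\langle e,f\rangle$ and $\langle e,f\rangle^\perp$. We conclude by induction.
\end{proof}

The \emph{exponent} of such a plane is the valuation of $\psi(e,f)$. Its \emph{type} is the number of its two basis vectors which reduce into $\overline H$. Suppose from now on that $\dim\overline H=n$. There are then as many planes $\langle e_i,f_i\rangle$ of type $2$ as planes $\langle e'_i,f'_i\rangle$ of type $0$. Denote their exponents by $a_1\le a_2\le\cdots$ and $b_1\le b_2\le\cdots$ respectively. If $x_iy_i=\pi^{a_i-b_i}$, the vectors
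\begin{equation}\label{eq:lag}
e_i+x_ie'_i,\qquad f_i-y_if'_i ,
\end{equation}
together with the basis vectors of the planes of type $1$ which reduce into $\overline H$, span a Lagrangian.

\begin{lem}\label{lem:ineq}
If $\overline H$ is the reduction of a Lagrangian $H$ defined over a finite extension, then $a_i>b_i$ for all $i$.
\end{lem}

\begin{proof}
Fix an integer $r$. Consider all the planes of exponent $<r$, together with the planes of type $2$ and exponent $r$. Let $j$ be their number and $s$ the sum of their exponents. These are the $j$ smallest exponents, so the form $\pi^{-2s}\bigwedge^{2j}\psi$ on $\bigwedge^{2j}N$ is integral. Hence $\pi^{-2s}$ times the Gram determinant of $2j$ integral vectors is integral, and its residue depends only on the reductions of the vectors. For the basis vectors of our $j$ planes it is a unit.

Replace those which reduce into $\overline H$ by vectors of $H$ with the same reduction. The new family spans a non-degenerate space of dimension $2j$, so at most $j$ of its members lie in $H$. This gives $\#\{i:a_i\le r\}\le\#\{i:b_i<r\}$. Take $r=a_i$.
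\end{proof}

The lattice $N$ defines a norm after any finite extension of scalars. For two subspaces of dimension $n$, put
\[
\dist_N(H,H')=\sup_{x\in H\setminus0}\ \inf_{y\in H'}\|x-y\|/\|x\| .
\]
This is an ultrametric distance. When it is $<1$, it is the norm of the matrix which presents $H$ as a graph over $H'$, in any basis of the lattice adapted to $H'$.

\begin{lem}\label{lem:desc}
Let $H'\subset N[1/\pi]$ have dimension $n$ and let $m\geq1$. If a Lagrangian defined over a finite extension lies at distance $<|\pi|^m$ from $H'$, then a Lagrangian of $N[1/\pi]$ lies at distance $\le|\pi|^m$ from $H'$.
\end{lem}

\begin{proof}
Write $N=(N\cap H')\oplus Z$ and put $N'=(N\cap H')\oplus\pi^mZ$. Let $\overline H$ and $\overline Z$ be the images of these two summands in $N'/\pi N'$. A subspace is at distance $<|\pi|^m$ from $H'$ exactly when its reduction for $N'$ is $\overline H$. It is at distance $\le|\pi|^m$ exactly when this reduction is complementary to $\overline Z$.

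Apply Lemmas~\ref{lem:planes} and~\ref{lem:ineq} to $(N',\overline H)$, and take the Lagrangian \eqref{eq:lag} with $x_i=\pi^{a_i-b_i}$ and $y_i=1$. Its reduction is obtained from the basis of $\overline H$ by replacing each $\bar f_i$ by $\bar f_i-\bar f'_i$. Make these replacements one at a time. At step $i$, the space $\overline Z$ and the current basis vectors other than $\bar f_i$ span a hyperplane. Change the basis $(e'_i,f'_i)$ by an element of $\mathrm{SL}_2(\OO)$ so that $\bar f'_i$ lies in this hyperplane. The replacement then keeps the space complementary to $\overline Z$.
\end{proof}

\subsection{Conclusion}

A \emph{polarized Dieudonn\'e module} is a symplectic lattice $(M,\psi)$ of rank $2n$ over $W$, with $\psi$ integral, together with a $\varphi$-linear map $F\colon M\to M$ such that $pM\subset FM$ and $\psi(Fx,Fy)=p\,\varphi\psi(x,y)$. Put $M_1=F^{-1}(pM)$. Then $p^{-1}F$ is a semi-linear isometry from $(M_1,\psi/p)$ onto $(M,\psi)$. Comparing discriminants shows that the Hodge filtration $\overline H=M_1/pM$ has dimension $n$. Fix a direct summand $U\subset M$ lifting $\overline H$.

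\begin{theo}\label{theo:fil}
Assume \eqref{H}. Let $M$ be a polarized Dieudonn\'e module with an action of $G$. There is a Lagrangian $H\subset M\otimes_WL$, stable under the diagonal action of $G$, with $\dist_M(H,U)\le|p|^\rho$.
\end{theo}

\begin{proof}
Apply Lemma~\ref{lem:planes} to $(M,\overline H)$. Passing to $(M_1,\psi/p)$ replaces $a_i$ by $a_i-1$ and $b_i$ by $b_i+1$, and keeps the other exponents. The elementary divisors do not change. So the polynomials $a(t)=\sum t^{a_i}$ and $b(t)=\sum t^{b_i}$ satisfy $a+b=t^{-1}a+tb$, that is $a=tb$. Thus $a_i=b_i+1$. Taking $x_i=y_i=\sqrt p$ in \eqref{eq:lag} gives a Lagrangian $H_1$ over $L(\sqrt p)$ with $\dist_M(H_1,U)\le|p|^{1/2}$.

The subspaces of $M\otimes L$ with reduction $\overline H$ are the graphs over $U$ of the matrices with entries in $\mfm_L$. The group $G$ acts on these matrices as in Lemma~\ref{lem:fix}, with $R=L$, $\beta=\alpha$ and $r=|p|$. As $2\delta<1$, we get a $G$-stable subspace $H_2$ with $\dist_M(H_2,U)\le|p|^{1-\delta}\le|p|^{1/2}$.

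Let $N=(M\otimes\OO_L)^G$. By Galois descent it is a symplectic lattice over $\OO_K$ with $N\otimes L=M\otimes L$, and the $G$-stable subspaces are those defined over $K$. Let $(w_j)$ be a basis of $\OO_L$ over $\OO_K$ and $(w_j^*)$ the dual basis of $\mfd^{-1}$. The identity $x=\sum_jw_j^*\sum_\sigma\sigma(w_jx)$ gives
\[
\mfd\,(M\otimes\OO_L)\subset N\otimes\OO_L\subset M\otimes\OO_L .
\]
So each of $\dist_M$ and $\dist_N$ is at most $|p|^{-\delta}$ times the other. In particular $\dist_N(H_1,H_2)\le|p|^{1/2-\delta}$. Let $m\geq1$ be the largest integer with $m/e_K<1/2-\delta$. Lemma~\ref{lem:desc} gives a Lagrangian $H$ defined over $K$ with $\dist_N(H,H_2)\le|p|^{1/2-\delta-1/e_K}$. Then $\dist_M(H,H_2)\le|p|^\rho$, and the result follows.
\end{proof}

\section{Realization of group actions by deformation}\label{sec:real}

\subsection{Some reminders on Witt vectors and displays}

\subsubsection{} Put $\bW=W(\OO_L)$, with Frobenius $\varphi$, Verschiebung $V$ and ideal $I=V\bW$. It is a local ring without $p$-torsion. Cartier's map $W\to W(W)\to\bW$ makes it a $W$-algebra, compatibly with $\varphi$ and $G$.

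For $x=(x_0,x_1,\dots)\in W(L)$ put $\|x\|=\sup_i|x_i|^{1/p^i}$. The Witt polynomials have integer coefficients and are weighted homogeneous, so this is a submultiplicative ultrametric norm on the subring $R\subset W(L)$ where it is finite. Its unit ball is $\bW$. A Cauchy sequence converges coordinatewise, and closed balls are stable under coordinatewise limits, so $R$ is complete.

\begin{lem}\label{lem:trace}
There is $\beta\in R$ with $\sum_\sigma\sigma(\beta)=1$ and $\|\beta\|\le|p|^{-2\delta}$.
\end{lem}

\begin{proof}
Start with $\beta_0=[\alpha]$. Suppose that $1-\Tr\beta_{i-1}\in V^iW(K)$, and let $z\in K$ be its coordinate of index $i$. Then $|z|\le\|\beta_{i-1}\|^{p^i}$. The element $\beta_i=\beta_{i-1}+V^i[\alpha z]$ satisfies $1-\Tr\beta_i\in V^{i+1}W(K)$ and $\|\beta_i\|\le|\alpha|^{1/p^i}\|\beta_{i-1}\|$. The coordinatewise limit has trace $1$ and norm at most $|\alpha|^{p/(p-1)}\le|\alpha|^2$.
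\end{proof}

\subsubsection{}\label{subsub:disp} A \emph{display} over $\OO_L$ \cite{Zi02} is a quadruple $(P,Q,\widetilde F,\widetilde F_1)$. Here $P$ is a finite free $\bW$-module and $Q$ is the inverse image of a direct summand of $P/IP$. The maps $\widetilde F\colon P\to P$ and $\widetilde F_1\colon Q\to P$ are $\varphi$-linear, the image of $\widetilde F_1$ generates $P$, and $\widetilde F_1(V(w)x)=w\widetilde F(x)$. As $\bW$ has no $p$-torsion, a morphism from a display to its dual is a bilinear form $\Psi$ on $P$ such that
\begin{equation}\label{eq:bil}
\Psi(Q,Q)\subset I,\qquad p\,\Psi(\widetilde F_1x,\widetilde F_1y)=\varphi\Psi(x,y)\quad(x,y\in Q).
\end{equation}
We use the following theorem of Zink and Lau, valid for every $p$ \cite[Theorem C, Propositions 2.1 and 2.2, Remark 2.3]{La13}. \emph{Over a $p$-adically complete ring there is a functor from $p$-divisible groups to displays, compatible with base change and duality, which induces an equivalence between infinitesimal $p$-divisible groups and nilpotent displays.} Over $\OO_L$ both conditions can be tested on the special fibre. Over $k$ the functor is given by the covariant Dieudonn\'e module, in the form $(M,M_1,F,p^{-1}F)$.

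\subsubsection{} Let $C$ be the completion of an algebraic closure of $L$, and let $\bA=W(\OO_C^\flat)$ be Fontaine's ring $A_{\mathrm{inf}}$. It is a local domain with a bijective Frobenius $\varphi$ and an action of the absolute Galois group $G_K$. There is a homomorphism of $W$-algebras
\[
\varkappa\colon\bA\to W(\OO_C),\qquad [x]\mapsto[x^\sharp],
\]
which commutes with $\varphi$ and $G_K$ and lifts Fontaine's map $\theta\colon\bA\to\OO_C$ \cite[\S3.1]{BMS18}. For $x\in\OO_C$ we write $x^\flat$ for a chosen element with $(x^\flat)^\sharp=x$. The kernel of $\theta$ is generated by $\xi=p-[p^\flat]$. We put $\tilde\xi=\varphi(\xi)$ and record three elementary facts.
\begin{itemize}
\item[(a)] Inside the discrete valuation ring $W(C^\flat)$ we have $\bA\cap p^mW(C^\flat)=p^m\bA$, and $\xi$, $\tilde\xi$ are units of $W(C^\flat)$.
\item[(b)] For $0\ne a\in\OO_C^\flat$, the ideal $[a]\bA$ is $G_K$-stable and $\bA/[a]$ has no $p$-torsion. Indeed $px=[a]y$ forces $y\in p\bA$.
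\item[(c)] The subring $\bA_L=\varkappa^{-1}(\bW)$ is stable under division by $p$ and under inversion, whenever these are possible in $\bA$. Indeed $\bW=W(\OO_C)\cap W(L)$, the element $p$ is invertible in $W(L)$, and $\bW\to W(\OO_C)$ is a local homomorphism.
\end{itemize}

Define $\varepsilon\in W(\Z_p)$ by $p-[p]=V(\varepsilon)$. Then $\varkappa(\tilde\xi)=p-[p]^p=p\varepsilon$. So $\varepsilon$ has image $1$ in $W(\Fp)$ and is a unit. Since $\varphi^i(\varepsilon)-1=[p]^{p^{i+1}-p}(\varepsilon-1)$, the product $\eta=\prod_{i\geq0}\varphi^i(\varepsilon)$ converges in $W(\Z_p)$. It has image $1$ in $W(\Fp)$ and satisfies $\varphi(\eta)=\varepsilon^{-1}\eta$.

\subsection{Deformation of polarized $p$-divisible groups}

\subsubsection{} Assume \eqref{H}, and let $M$, $U$, $H$ be as in Theorem~\ref{theo:fil}. Complete a basis $(u_j)$ of $U$ by vectors $(t_i)$ to a basis of $M$. Then $H$ is spanned by vectors $u_j+\sum_ix_{ij}t_i$ with $|x_{ij}|\le|p|^\rho$. The vectors $u'_j=p^{-1}Fu_j$ and $t'_i=Ft_i$ form another basis of $M$.

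Extend $F$, $\psi$ and the action of $G$ to $P=M\otimes_W\bW$. Let $Q\subset P$ be the inverse image of $H\cap(M\otimes\OO_L)$. With $\tilde u_j=u_j+\sum_i[x_{ij}]t_i$, we have $Q=\bigoplus\bW\tilde u_j\oplus\bigoplus It_i$. Let $P'\subset P[1/p]$ be the module generated by $p^{-1}F(Q)$. It is $G$-stable and free on the $p^{-1}F\tilde u_j$ and the $t'_i$. So we have an isomorphism
\[
\nu\colon P\to P',\qquad u'_j\mapsto p^{-1}F\tilde u_j,\quad t'_i\mapsto\varepsilon t'_i .
\]

\begin{prop}\label{prop:isom}
There is $h\in\GL(P)$, congruent to $1$ modulo $W(\mfm_L)$, such that $z=\nu h\colon P\to P'$ is $G$-equivariant and satisfies $\psi(zx,zy)=\varepsilon\psi(x,y)$.
\end{prop}

\begin{proof}
Choose $a\in\OO_C^\flat$ with $|a^\sharp|=|p|^{p\rho}$. By (b), a congruence modulo $[a]$ can be checked in the ring $\overline\bA=(\bA/[a])[1/p]$.

\smallskip
\emph{Step 1: a similitude over $\bA$.} Put $N=M\otimes_W\bA$, and let $N_1\subset N$ consist of the elements whose image under $\theta$ lies in $H\otimes C$. It is $G_K$-stable, with basis $u_j+\sum_i[x_{ij}^\flat]t_i$ and $\xi t_i$. The module $N'=p^{-1}F(N_1)$ is therefore $G_K$-stable, and we have an isomorphism
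\[
\tilde\nu\colon N\to N',\qquad u'_j\mapsto u'_j+p^{-1}\sum_i[x^\flat_{ij}]^pt'_i,\quad t'_i\mapsto p^{-1}\tilde\xi\,t'_i .
\]
It satisfies $\varkappa(\tilde\nu)=\nu$. Over $\overline\bA$ we have $\tilde\xi=p$ and $\tilde\nu=1$.

As $H$ is Lagrangian, $\psi(N_1,N_1)\subset\xi\bA$. So the alternating form
\[
\psi'(x,y)=(p/\tilde\xi)\,\psi(\tilde\nu x,\tilde\nu y)
\]
on $N$ takes values in $\bA$. It is congruent to $\psi$ modulo $[a]$. Its matrix in a basis of $M$ has entries in $\bA_L$, because $\varkappa(\psi')=\varepsilon^{-1}\psi(\nu\cdot,\nu\cdot)$. Over $W(C^\flat)$ we have $N_1=N$, and $(p/\tilde\xi)\psi(p^{-1}Fx,p^{-1}Fy)=\tilde\xi^{-1}\varphi\psi(x,y)$. So $\psi'$ and $\psi$ have the same elementary divisors over $W(C^\flat)$.

Write $M$ as an orthogonal sum of planes $\langle e_i,f_i\rangle$, with exponents $m_1\le\dots\le m_n$. By (a), $\psi'$ is divisible by $p^{m_1}$ in $\bA$. By (b), $p^{-m_1}\psi'\equiv p^{-m_1}\psi$ modulo $[a]$. Divide $f_1$ by the unit $p^{-m_1}\psi'(e_1,f_1)$, and project the other basis vectors onto the $\psi'$-orthogonal of $\langle e_1,f_1\rangle$. This change of basis is congruent to $1$ modulo $[a]$, and has entries in $\bA_L$ by (c). On the remaining $2n-2$ vectors, the matrix of $\psi'$ is again congruent to the original matrix of $\psi$, and has the same elementary divisors over $W(C^\flat)$. By induction we obtain $h_1\in\GL(M\otimes\bA_L)$, congruent to $1$ modulo $[a]$, with $\psi'(h_1x,h_1y)=\psi(x,y)$.

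The isomorphism $\tilde z=\tilde\nu h_1\colon N\to N'$ multiplies $\psi$ by $\tilde\xi/p$ and equals $1$ over $\overline\bA$. Its image $z_1=\nu\varkappa(h_1)\colon P\to P'$ multiplies $\psi$ by $\varepsilon$.

\smallskip
\emph{Step 2: the defect of equivariance.} Write $f^*$ for the adjoint of $f$ with respect to $\psi$, and consider the $G$-stable order
\[
\mE=\{f\in\End M: f^*\in\End M\}.
\]
As $\bA$ is flat over $W$, we have $\mE\otimes\bA=\{f\in\End N:f^*\in\End N\}$.

For $\sigma\in G_K$ put ${}^\sigma\tilde z=\sigma\tilde z\sigma^{-1}$ and $\tilde\gamma_\sigma=\tilde z^{-1}\,{}^\sigma\tilde z\in\GL(N)$. This is a similitude with multiplier $\sigma(\tilde\xi)/\tilde\xi\in\bA^\times$. Both $\tilde\gamma_\sigma$ and its multiplier are congruent to $1$ modulo $[a]$. So is $\tilde\gamma_\sigma^*$, which is $\tilde\gamma_\sigma^{-1}$ times the multiplier. Hence $\tilde\gamma_\sigma-1\in[a](\mE\otimes\bA)$.

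Apply $\varkappa$. For $\sigma\in G$, the isometries $\gamma_\sigma=z_1^{-1}\,{}^\sigma z_1$ of $P$ form a cocycle. The coordinates of $\gamma_\sigma-1$ in a basis of $\mE$ lie in $\bW[1/p]\cap[a^\sharp]W(\OO_C)$. They therefore lie in $\bW$ and have norm at most $|p|^{p\rho}$.

\smallskip
\emph{Step 3: the correction.} Let $\mE^\pm=\{f\in\mE:f^*=\pm f\}$. The map $\mE\to\mE^+$, $f\mapsto f+f^*$, is surjective, even for $p=2$. Indeed $\mE$ is the direct sum of its blocks with respect to the planes $\langle e_i,f_i\rangle$, and the adjunction exchanges the blocks $(i,j)$ and $(j,i)$. On a diagonal block $\mathrm M_2(W)$, the self-adjoint elements are the scalars and $f+f^*$ is the trace of $f$. We can thus write $\mE=\mE^-\oplus\mE'$, where $\mE'$ maps isomorphically to $\mE^+$.

Let $\mathcal U$ be the group of isometries $1+f$ of $P$ such that $f\in\mE\otimes\bW$ has coordinates of norm $<1$. Its equation is $f+f^*=-f^*f$, and the right side is a quadratic polynomial with coefficients in $\mE^+$. By successive approximation, the equation determines the $\mE'$-component of $f$ as a power series over $W$ in its $\mE^-$-component. This identifies $\mathcal U$ with the open unit ball of $\mE^-\otimes R$.

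In these coordinates the action $\sigma*w=\gamma_\sigma\,{}^\sigma w$ of $G$ on $\mathcal U$ has the form required in Lemma~\ref{lem:fix}, with $r=|p|^{p\rho}$. For the element $\beta$ of Lemma~\ref{lem:trace} we have $r\|\beta\|^2<1$, because $p\rho\geq2\rho>4\delta$. So there is a fixed point $w$. Then ${}^\sigma(z_1w)=z_1\gamma_\sigma\,{}^\sigma w=z_1w$, and we take $h=\varkappa(h_1)w$.
\end{proof}

\subsubsection{} We can now lift the abelian part. A $p$-divisible group is \emph{local-local} if it and its dual are infinitesimal.

\begin{theo}\label{theo:ab}
Assume \eqref{H}. Every polarized abelian variety $(B_0,\lambda_{B_0})$ over $k$ with an action of $G$ lifts to a polarized abelian scheme $(B,\lambda_B)$ over $\OO_L$ with an action of $G$. One can arrange that $B[p^\infty]$ and $B^\vee[p^\infty]$ are products of an \'etale, a local-local and a multiplicative group, and that $G$ and $\lambda_B$ respect these decompositions.
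\end{theo}

\begin{proof}
As $k$ is perfect, $B_0[p^\infty]$ has a functorial decomposition of this kind. \'Etale and multiplicative groups, and their morphisms, lift uniquely. The local-local factor gives a polarized Dieudonn\'e module $M$ with an action of $G$. With the above notation, put
\[
\widetilde F=z^{-1}F\colon P\to P,\qquad\widetilde F_1=z^{-1}p^{-1}F\colon Q\to P .
\]
The first map is defined because $Fx=p^{-1}F(V(1)x)\in P'$. Then $(P,Q,\widetilde F,\widetilde F_1)$ is a display with an action of $G$. We have $\widetilde F_1\tilde u_j=h^{-1}u'_j$ and $\widetilde Ft_i=\varepsilon^{-1}h^{-1}t'_i$. So its special fibre is $(M,M_1,F,p^{-1}F)$ with the given action.

We have $\psi(Q,Q)\subset I$ since $H$ is Lagrangian, and $p\,\psi(\widetilde F_1x,\widetilde F_1y)=\varepsilon^{-1}\varphi\psi(x,y)$. So $\Psi=\eta\psi$ satisfies \eqref{eq:bil}. It is equivariant and reduces to $\psi$. By \ref{subsub:disp}, the local-local factor lifts to $\OO_L$ together with the action of $G$ and the equivariant morphism to its dual.

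Take the product of the three lifts. The Serre--Tate theorem gives a formal abelian scheme $B$ with an action of $G$ and an equivariant morphism $\lambda_B\colon B\to B^\vee$ lifting $\lambda_{B_0}$. The pull-back of the Poincar\'e bundle by $(1,\lambda_B)$ is ample on the special fibre, so all these data are algebraic by Grothendieck's existence theorem. By rigidity $\lambda_B$ is symmetric, and hence it is a polarization.
\end{proof}

\subsection{Degeneration and its obstruction}

\subsubsection{}\label{subsub:FC} Let $(A_0,\lambda_0)$ be a polarized semi-abelian variety over $k$, with split tori and an action of $G$. It amounts to $(B_0,\lambda_{B_0})$, an injection of lattices $\phi\colon Y\to X$ with finite cokernel, and homomorphisms
\[
c_0\colon X\to B_0^\vee(k),\qquad c_0^t\colon Y\to B_0(k),\qquad c_0\phi=\lambda_{B_0}c_0^t,
\]
all equivariant. Let $\mP$ denote the Poincar\'e biextension. The $k$-points of $(c_0^t\times c_0)^*\mP^{-1}$ form a biextension $\mQ_0$ of $(Y,X)$ by $k^\times$. The symmetry of $\lambda_{B_0}$ identifies its fibres at $(y,\phi y')$ and $(y',\phi y)$, by the identity when $y=y'$. A trivialization $\tau$ is \emph{symmetric} if $\tau(y,\phi y')=\tau(y',\phi y)$ for all $y,y'$.

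Data $(B,\lambda_B,\phi,c,c^t)$ over $\OO_L$ define in the same way a biextension $\mQ(\OO_L)$ by $\OO_L^\times$ and its push-out $\mQ(L)$ to $L^\times$. We use the theorem of Faltings and Chai \cite[III, Corollary 7.2]{FC90} in the following form. \emph{Polarized abelian varieties over $L$ with split semi-stable reduction are equivalent to such data together with a symmetric trivialization $\tau$ of $\mQ(L)$ for which $y\mapsto v_L(\tau(y,\phi y))$ is positive definite. The polarized reduction is the special fibre of the data.} The equivalence commutes with automorphisms of $\OO_L$. By Galois descent, realizing $(A_0,\lambda_0)$ over $K$ therefore means finding an equivariant lift of the data and a $G$-invariant $\tau$ of this kind.

\subsubsection{}\label{subsub:obs} Consider the exact sequence
\[
0\to{\textstyle\bigwedge^2}Y\to Y\otimes X\to S\to0,\qquad y\wedge y'\mapsto y\otimes\phi y'-y'\otimes\phi y .
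\]
If $d_1\mid d_2\mid\cdots$ are the elementary divisors of $\phi$, adapted bases show that $S_\tors\simeq\bigoplus_{i<j}\Z/d_i$. For a $G$-module $\Lambda$, let $\mC(\Lambda)$ be the complex $\Hom(Y\otimes X,\Lambda)\to\Hom(\bigwedge^2Y,\Lambda)$ in degrees $0$ and $1$.

As $X$ and $Y$ are free, $\mQ_0$ has a trivialization $\tau_0$. The maps $\sigma\mapsto\sigma\tau_0/\tau_0$ and $y\wedge y'\mapsto\tau_0(y,\phi y')/\tau_0(y',\phi y)$ form a $1$-cocycle of $G$ in $\mC(k^\times)$. Changing $\tau_0$ modifies it by an arbitrary coboundary.

\begin{defin}\label{def:obs}
For a morphism of $G$-modules $k^\times\to\Lambda$, we denote by $o(\Lambda)\in\mathbb H^1(G,\mC(\Lambda))$ the image of the class of this cocycle.
\end{defin}

Thus $o(\Lambda)=0$ if and only if the push-out of $\mQ_0$ to $\Lambda$ has a symmetric $G$-invariant trivialization. We embed $k^\times$ in $L^\times$ by Teichm\"uller representatives and put $U_L^1=1+\mfm_L$.

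When $k=\Fpb$, the variety $\Xi_0$ of the introduction is that of the symmetric trivializations of $\mQ_0$. It is non-empty because $k^\times$ is divisible, and it is principal homogeneous under $\Hom(S,k^\times)$. Its set of connected components is principal homogeneous under $\Hom(S_\tors,k^\times)$. This set has order prime to $p$, and it is a point if $X/\phi Y$ is cyclic. This justifies the remark after Theorem~\ref{theo:pol}.

\begin{lem}\label{lem:obs}
We have $o(L^\times)=0$ if and only if $o(L^\times/U_L^1)=0$. If $K$ has residue field $\Fpb$, this holds if and only if $G$ stabilizes a connected component of $\Xi_0$.
\end{lem}

\begin{proof}
The cocycle takes its values in a finite subgroup of $k^\times$, so $o(L^\times)$ has order prime to $p$. The group $\mathbb H^1(G,\mC(U_L^1))$ is a $\Z_p$-module. It is killed by $|G|\cdot|S_\tors|$, as the cohomology groups of the complex are $\Hom(S,U_L^1)$ and $\Ext^1(S,U_L^1)$. So it is killed by a power of $p$. The first assertion follows from the exact sequence of hypercohomology.

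Suppose that $K$ has residue field $\Fpb$, and take $\tau_0\in\Xi_0$. If $o(L^\times/U_L^1)=0$, then $\tau_0f$ is invariant for some $f\in\Hom(S,L^\times/U_L^1)$. The restriction of $f$ to $S_\tors$ has values in $k^\times$, and it translates the component of $\tau_0$ to a stable component. Conversely, suppose that the component of $\tau_0$ is stable. Then $\sigma\mapsto\sigma\tau_0/\tau_0$ is a cocycle in $\Hom(S/S_\tors,k^\times)$. It becomes a coboundary in $\Hom(S/S_\tors,L^\times)$, because this module is cohomologically trivial when the residue field of $K$ is algebraically closed \cite[X, \S7]{Se62}.
\end{proof}

\subsubsection{} The special form of the lift in Theorem~\ref{theo:ab} ensures that no further obstruction appears over $\OO_L$.

\begin{lem}\label{lem:teich}
Let $(B,\lambda_B)$ be a lift with the decompositions of Theorem~\ref{theo:ab}. Then $c_0$ and $c_0^t$ have equivariant lifts $c$ and $c^t$ with $c\phi=\lambda_Bc^t$, such that $\mQ(\OO_L)$ is the push-out of $\mQ_0$ along $k^\times\to\OO_L^\times$, compatibly with $G$ and with the symmetry.
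\end{lem}

\begin{proof}
Let $\breve L$ be the completion of $L^{\mathrm{nr}}$. The groups $\Gamma=B_0(\Fpb)$ and $\Gamma'=B_0^\vee(\Fpb)$ are divisible torsion groups. Define a section $s\colon\Gamma\to B(\OO_{\breve L})$ of the reduction map by Hensel's lemma on the torsion prime to $p$, and by the \'etale factor of $B[p^\infty]$ on the $p$-primary torsion. Define $s'\colon\Gamma'\to B^\vee(\OO_{\breve L})$ likewise. These homomorphisms commute with $\lambda_B$ and with $\Gal(L^{\mathrm{nr}}/K)$. So we may take $c=s'c_0$ and $c^t=sc_0^t$.

The $\OO_{\breve L}$-points of $(s\times s')^*\mP$ form a biextension $\mathcal B$ of $(\Gamma,\Gamma')$ by $\Fpb^\times\times U^1$, where $U^1=1+\mfm_{\breve L}$. The automorphisms and the isomorphism classes of biextensions of $(\Gamma,\Gamma')$ by $U^1$ are given by $\Ext^i(\Gamma\otimes^{\mathbf L}\Gamma',U^1)$ for $i=0,1$ \cite[VII, 3.6.5]{SGA7}. As $\Gamma\otimes\Gamma'=0$, these groups are $0$ and $\Hom(\Tor(\Gamma,\Gamma'),U^1)$. The second also vanishes, since $\Tor(\Gamma,\Gamma')$ is divisible and $U^1$ has no non-trivial divisible subgroup.

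So $\mathcal B/\Fpb^\times$ has a unique trivialization. Its inverse image in $\mathcal B$ is a biextension by $\Fpb^\times$ which reduces isomorphically to $\mP(\Fpb)$. By uniqueness it is Galois stable. By the same uniqueness for $(\Gamma,\Gamma)$, its pull-back by $1\times\lambda_B$ is stable under the symmetry. It remains to take invariants under $\Gal(L^{\mathrm{nr}}/L)$ and to pull back to $Y\times X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:local}]
We start with (2). A realization gives equivariant data over $\OO_L$ and an invariant symmetric trivialization of $\mQ(L)$. The quotient $\mQ(L)/U_L^1$ is the push-out of $\mQ_0=\mQ(\OO_L)/U_L^1$ to $L^\times/U_L^1$. So $o(L^\times/U_L^1)=0$. This direction does not use \eqref{H}.

Conversely, suppose that this class vanishes. Lift the data by Theorem~\ref{theo:ab} and Lemma~\ref{lem:teich}. By Lemma~\ref{lem:obs}, $\mQ(L)$ has an invariant symmetric trivialization $\tau_1$. We make it positive as in \cite[\S3.3]{Ph24}. Let $q$ be a $G$-invariant positive definite symmetric form on $X$ with integer values. Then
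\[
\tau(y,x)=p^{m\,q(\phi y,x)}\,\tau_1(y,x)
\]
is invariant and symmetric, and it is positive for large $m$. We conclude by \ref{subsub:FC}.

For (1), we may replace $L$ by its compositum with a finite unramified extension of $K$. This does not change $v_K(\mfd)$, and N\'eron models commute with unramified base change. So we may assume that the torus of $A_0$ is split. Choose an invariant polarization of $B_0$, for instance the sum of the conjugates of any polarization. Choose $m\geq1$ with $mc_0=0$, and put $Y=X$, $\phi=m$ and $c_0^t=0$. This defines an equivariant polarization of $A_0$. As $c_0^t=0$, the rigidification of $\mP$ gives an invariant symmetric trivialization of $\mQ_0$, and (2) applies.
\end{proof}

\section{Application to finite monodromy over number fields}\label{sec:global}

\subsection{Passage to number fields}

We first need extensions which satisfy \eqref{H}.

\begin{lem}\label{lem:ext}
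Let $G$ be a ramification group at $p$. There is an integer $e(G)$ such that every $p$-adic field $K$ with residue field $\Fpb$ and $e_K\geq e(G)$ has a Galois extension with group $G$ satisfying \eqref{H}.
\end{lem}

\begin{proof}
It is classical that $G$ is a Galois group over $K'=\Fpb((t))$. We recall the argument. The tame case is Kummer theory. Otherwise let $Z$ be a minimal non-trivial normal $p$-subgroup, and take by induction a surjection $G_{K'}\to G/Z$. It lifts to $G$, as $G_{K'}$ has cohomological dimension $1$. The lifts, up to conjugation by $Z$, are parametrized by $H^1(K',Z)$, which is infinite by Artin--Schreier theory. A lift which is not surjective factors through $G/Z$, and there are only finitely many of those.

Fix such an extension of $K'$, and an integer $u$ larger than its upper ramification breaks. If $e_K\geq u$, then $\OO_K/\mfm_K^u\simeq\Fpb[t]/(t^u)$. Deligne's theorem \cite{De84} then gives an isomorphism $G_K/G_K^u\simeq G_{K'}/G_{K'}^u$ which respects the ramification filtrations. We obtain a $G$-extension of $K$ for which $v_K(\mfd)$ is independent of $K$. It satisfies \eqref{H} when $e_K$ is large.
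\end{proof}

\begin{lem}\label{lem:approx}
If an action of $G$ on $(A_0,\lambda_0)$ is realized over $K$, then it is realized by a polarized abelian variety defined over a number field contained in $K$.
\end{lem}

\begin{proof}
Let $\OO\subset\OO_K$ and $\OO'\subset\OO_L$ be the subrings of elements algebraic over $\Q$. They are henselian discrete valuation rings of characteristic $0$, with completions $\OO_K$ and $\OO_L$, and $\OO_L=\OO_K\otimes_\OO\OO'$.

Let $(A,\lambda)$ be a realization. Consider the identity components of the N\'eron models of $A_L$ and $A_L^\vee$, the extensions to them of $\lambda$ and of the Poincar\'e biextension \cite[VIII, 7.1]{SGA7}, and the actions of $G$. Their special fibres determine $(A_0,\lambda_0)$ with its action. These data are of finite presentation. So they are defined over $\OO_1\otimes_\OO\OO'$ for some finitely generated $\OO$-algebra $\OO_1\subset\OO_K$. We take $\OO_1$ so large that the group schemes are smooth and separated, and become dual abelian schemes with a polarization after inverting $p$.

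By Greenberg's approximation theorem \cite{Gr66}, there is an $\OO$-homomorphism $\OO_1\to\OO$ congruent to the inclusion modulo $\mfm_K$. Base change gives data over $\OO'$ with the same special fibre. The group schemes obtained are semi-abelian, so they are the identity components of the N\'eron models of their generic fibres \cite[IX, 3.2]{SGA7}. The action of $G$ descends the polarized generic fibre to $\OO[1/p]$, which is a union of number fields.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{theo:main} and~\ref{theo:pol}]
Given $(A,\lambda)$ over $E$, let $K$ be the completion of $E_v^{\mathrm{nr}}$. The group $\Phi_{A,v}$ is a Galois group over $K$, hence a ramification group. It stabilizes a component of $\Xi_0$ by Lemma~\ref{lem:obs} and the direct implication in Theorem~\ref{theo:local}~(2), neither of which uses \eqref{H}.

Conversely, take $L/K$ as in Lemma~\ref{lem:ext}. By Theorem~\ref{theo:local} and Lemmas~\ref{lem:obs} and~\ref{lem:approx}, the given action is realized by a variety $A$ defined over a number field $E\subset K$. Enlarge $E$ so that it contains a uniformizer of $K$, and let $v$ be the induced place. Then $K$ is the completion of $E_v^{\mathrm{nr}}$. Suppose that $A$ is semi-stable over an intermediate field $L'$ of $L/K$. The semi-abelian model over $\OO_L$ then comes from $\OO_{L'}$, so $\Gal(L/L')$ acts trivially on $A_0$. As the action is faithful, $L'=L$. Thus $\Phi_{A,v}=G$.
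\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:deg}]
The condition is necessary because $\deg\lambda_v=\deg\lambda$. Conversely, let $G$ act faithfully on $(A_0,\lambda_0)$, and replace $c_0$ and $c_0^t$ by $0$. The dimension and the degree do not change. The action remains faithful, as every homomorphism from $B_0$ to a torus is trivial. Now $\Xi_0$ has a fixed point, and Theorem~\ref{theo:pol} applies.
\end{proof}

\subsection{Two examples}

\begin{ex}\label{ex:obs}
The condition on $\Xi_0$ can fail. Let $p\neq2$, let $B_0$ be an elliptic curve over $\Fpb$, identified with its dual, and let $(b_1,b_2)$ be a basis of $B_0[2]$. Let $X$ and $Y$ have bases $(x_1,x_2)$ and $(y_1,y_2)$, and put
\[
\phi(y_i)=2x_i,\quad\lambda_{B_0}=2,\quad c_0^t(y_1)=b_1,\quad c_0^t(y_2)=0,\quad c_0(x_1)=0,\quad c_0(x_2)=b_2 .
\]
Let $G=\{1,\sigma\}$ act by $-1$ on $B_0$ and trivially on $X$ and $Y$. This is a faithful action of a ramification group on a polarized semi-abelian threefold.

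The group $S_\tors$ has order $2$ and is generated by $y_1\otimes x_2-y_2\otimes x_1$. On the fibre of $\mP$ at a point $(b,b')$ of order dividing $2$, the element $\sigma$ acts by the Weil pairing $e_2(b,b')$. Indeed this sign is Mumford's quadratic form $e_*^{\mP}$ \cite[\S2]{Mu66}, which is trivial on the two axes and has the Weil pairing as its associated bilinear form. So for $\tau_0\in\Xi_0$, the character $\sigma\tau_0/\tau_0$ is $-1$ on $y_1\otimes x_2$ and $1$ on $y_2\otimes x_1$. Thus $\sigma$ exchanges the two components of $\Xi_0$. The triple $(A_0,\lambda_0,G)$ does not arise over any number field, although the pair $(A_0,G)$ does.
\end{ex}

\begin{ex}\label{ex:W}
Theorem~\ref{theo:local}~(2) is false for $L=K=W(\Fpb)[1/p]$. The need for ramification here is classical (compare \cite{No81}). Take a superspecial abelian surface with a polarization whose kernel is that of Frobenius. Its Dieudonn\'e module is the orthogonal sum of a plane of type $0$ and exponent $0$ and a plane $\langle e,f\rangle$ of type $2$ and exponent $1$. For all $x,y\in M$ we have $\psi(e+px,f+py)\equiv p\pmod{p^2}$. So the Hodge filtration has no isotropic lift over $W(\Fpb)$, and the polarized surface does not lift to this ring.
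\end{ex}

\end{document}
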